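# Bottom hadro-chemistry from $Z^0$ decays to $pp$ collisions with local baryon-number conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Statistical hadronization with a quark-model spectrum accounts for the large bottom-baryon fraction at hadron colliders, but exceeds the fraction in $Z^0$ decays by a factor of 2.7. Its canonical extension needs a fitted correlation volume, and none of the published volumes reproduces the $Z^0$ fractions. We replace that volume by exact baryon-number conservation that is local in rapidity. The $b$-hadron fractions are then controlled by the product of two light-hadron observables: the baryon rapidity density and the width of the baryon balance function. We obtain the fractions in closed form for an exponential balance function and prove two-sided bounds for other shapes. A $b$ quark at the end of the rapidity plateau, as in $Z^0$ decays, is found to form baryons up to two times less readily than one inside it. With no parameter fitted to $b$-hadron fractions, we find $(f_d,f_s,f_{\rm baryon})=(0.410,0.111,0.070)$ at the $Z^0$, each within 1.4 standard deviations of the data. The baryon-to-meson ratio at the $Z^0$ relative to that at the LHC is $0.31\pm0.05$, nearly independent of the $b$-hadron spectrum; the data give 0.30–0.35.

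*Introduction.—* Bottom ($b$) quarks are created in hard processes and keep their flavor while they hadronize. The probabilities $f_u$, $f_d$, $f_s$ and $f_{\rm baryon}$ that a $b$ quark ends up in a $B^-$, $\bar B^0$, $\bar B_s^0$ or a weakly decaying baryon therefore probe its surroundings at that stage. They are not universal: $f_{\rm baryon}$ is $0.085\pm0.011$ in $Z^0$ decays and $0.220\pm0.048$ at the Tevatron [1]. In $pp$ collisions at the LHC, $\Lambda_b^0/B$ is also large [2] and roughly doubles from low to high multiplicity [3].

He and Rapp [4] explained the hadron-collider values with a grand-canonical statistical hadronization model (SHM) that includes unobserved states of the relativistic quark model (RQM). Such states are supported by lattice thermodynamics in the charm sector [5] and by string spectra [6]. Grand-canonical weights are, however, the same in every collision system. Earlier SHM studies described $Z^0$ decays with the much shorter list of observed states [7], which falls short at hadron colliders. Color reconnection [8] and coalescence [9] instead attribute the difference to additional production mechanisms.

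The closest approach to a single statistical description is due to Dai, Zhao and He [10]. They conserve all charges exactly in a volume $V_C$ and fit its scale to the multiplicity dependence of $\Lambda_b^0/B$. At their smallest volume, which they associate with $e^+e^-$ collisions, their tabulated densities give $f_{\rm baryon}=0.133$ and $f_s=0.057$. These are $4.4\sigma$ above and $5.5\sigma$ below the $Z^0$ data. Both fractions grow with $V_C$, so a larger volume does not help. Smooth forms of local conservation have been developed for net-baryon fluctuations [11,12], but to our knowledge they have not been used to compute heavy-flavor fractions.

In the present work we keep the spectrum and decays of Ref. [4] and embed the $b$ quark in an ensemble with local baryon-number conservation. We solve this ensemble and eliminate its parameters in favor of measured light-baryon quantities. We then apply it to $Z^0$ decays and $pp$ collisions. All numbers follow from closed formulas and published inputs.

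*Local baryon-number conservation.—* The ensemble is defined by three assumptions.

(i) The $b$ quark becomes the primary hadron $i$ with the weight of Ref. [4],

$$w_i\propto d_i\,\gamma_s^{N_s^i}\,m_i^2K_2(m_i/T_H).\tag{1}$$

Here $d_i$, $m_i$ and $N_s^i$ are its degeneracy, mass and number of strange constituents, with $T_H=170$ MeV and $\gamma_s=0.6$. Strangeness and electric charge remain grand canonical.

(ii) Light baryons and antibaryons are Boltzmann particles on a rapidity interval, each with activity $z$ per unit rapidity. The value of $z$ will drop out.

(iii) Let $n(y)$ be the net baryon number of all hadrons at rapidities below $y$. Exact conservation requires $n=0$ beyond both ends of the interval. Local conservation is imposed by weighting each configuration with $\exp[-\int dy\,U_{n(y)}]$.

The cost $U_n$ of transporting $n$ units is not known. We require only that it be finite and that, for $n\ge0$,

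$$U_0=0,\qquad U_{\pm(n+1)}\ge U_{\pm n},\qquad U_{-n}\ge U_n .\tag{2}$$

In $Z^0$ decays, $y$ increases from the quark toward the antiquark. The last condition then allows any degree of string-like ordering, in which a baryon lies closer to the quark than its antibaryon does [13].

The ensemble is a generalized one-dimensional Coulomb gas, and we use the transfer-operator method of Edwards and Lenard [14]. On the states $|n\rangle$, $n\in\mathbb Z$, define

$$S|n\rangle=|n+1\rangle,\qquad H=U-z(S+S^\dagger).$$

Expanding $e^{-LH}$ in powers of $z$ generates every configuration on a length $L$ with its proper weight. A light baryon inserts $zS$ and an antibaryon inserts $zS^\dagger$. A $b$ baryon inserts $w_iS$, while a $b$ meson inserts only $w_i$.

Let the $b$ quark lie at distances $d$ and $d'$ from the two ends. Relative to the mesons, every primary $b$ baryon then acquires the same factor

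$$K=\frac{\langle0|e^{-d'H}\,S\,e^{-dH}|0\rangle}{\langle0|e^{-(d+d')H}|0\rangle}.\tag{3}$$

We take the compensation to be short ranged, meaning that $H$ has an isolated ground state. This is automatic if $U_n\to\infty$ for $|n|\to\infty$. The ground-state components $a_n$ are positive and, with eigenvalue $-P$, obey

$$z(a_{n-1}+a_{n+1})=(P+U_n)\,a_n,\qquad \sum_na_n^2=1.\tag{4}$$

For large $d'$, Eq. (3) gives at $d=0$ and at large $d$, respectively,

$$K_{\rm edge}=\frac{a_1}{a_0},\qquad K_{\rm bulk}=\sum_na_na_{n+1}.\tag{5}$$

A distant $\bar b$ quark changes only the overlap with the ground state, which cancels in the ratio.

We now connect $a_n$ to observables. The rapidity density of light baryons, not counting antibaryons, is

$$\rho=z\langle a|S|a\rangle=zK_{\rm bulk}.$$

The balance function $\mathcal B(y)$ [15] is the density of unlike-sign minus like-sign pairs at separation $y$, divided by $2\rho$. Introduce

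$$A=H+P,\qquad \bar n=\sum_n na_n^2,\qquad u_n=(n-\bar n)a_n,\qquad v_n=a_{n-1}-a_{n+1}.$$

Equation (4) gives $Au=zv$, and a shift of the summation index gives $\langle u|v\rangle=K_{\rm bulk}$. The net baryon density inserts $z(S-S^\dagger)$, so

$$2\rho\,\mathcal B(y)=z^2\langle v|e^{-|y|A}|v\rangle=\langle u|A^2e^{-|y|A}|u\rangle .\tag{6}$$

It follows that $\int\mathcal B\,dy=\langle u|A|u\rangle/\rho=1$, as conservation demands. The mean compensation distance $\lambda=\int|y|\,\mathcal B\,dy$ satisfies

$$s\equiv\rho\lambda=\langle u|u\rangle=\sum_n(n-\bar n)^2a_n^2 .\tag{7}$$

This is the familiar link between charge transfer and correlation length [16]. It shows that the measurable number $s$ fixes the width of the same state that determines $K$.

*Chemical factors from light-baryon observables.—* Suppose first that $\mathcal B(y)=e^{-|y|/\lambda}/2\lambda$. We claim that the chemical factors are then uniquely given by

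$$K_{\rm edge}=\frac{I_1(\kappa)}{I_0(\kappa)},\qquad K_{\rm bulk}=\frac{I_1(2\kappa)}{I_0(2\kappa)},\qquad s=\frac{\kappa}{2}\,\frac{I_1(2\kappa)}{I_0(2\kappa)},\tag{8}$$

where $I_n$ are modified Bessel functions. The last equation determines $\kappa$ from $s$.

Equation (6) is a positive superposition of exponentials, and $u$ is orthogonal to $a$. A single exponential therefore requires $Au=u/\lambda$, that is,

$$z\lambda\,(a_{n-1}-a_{n+1})=(n-\bar n)a_n.$$

With $\psi(\phi)=\sum_na_ne^{in\phi}$ and $\kappa=2z\lambda$, this becomes $\psi'=(i\bar n-\kappa\sin\phi)\psi$. Hence $\psi\propto e^{i\bar n\phi+\kappa\cos\phi}$. Periodicity makes $\bar n$ an integer, so $a_n\propto I_{n-\bar n}(\kappa)$.

Equation (4) then gives $P+U_n=2zI'_{n-\bar n}/I_{n-\bar n}$. This grows strictly with $|n-\bar n|$, because $I_{m+1}/I_m$ is an increasing function of its argument for $m\ge0$. Since $U$ is minimal at $n=0$, we must have $\bar n=0$. The resulting cost satisfies Eq. (2) and grows linearly at large $|n|$, so it is admissible.

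Finally, $K_{\rm edge}=a_1/a_0$, $K_{\rm bulk}$ is the average of $\cos\phi$ with weight $|\psi|^2$, and $s=z\lambda K_{\rm bulk}$. This establishes Eq. (8).

The ratio $I_1/I_0$ is the textbook suppression factor of a canonical box [17]. Equation (8) determines the size of that box. It spans $2\lambda$ in rapidity for a $b$ quark inside the plateau, but only $\lambda$ for one at its end. For $s\to0$ one has $K_{\rm bulk}\simeq\sqrt{2s}$ and $K_{\rm edge}\simeq K_{\rm bulk}/2$. For $s\to\infty$ both factors tend to one, and Ref. [4] is recovered.

The exponential shape is not essential. For every admissible cost with $s<2/9$,

$$\frac{\sqrt{2s}}{1+\sqrt{1+2s}}\ \le\ K_{\rm edge}\ \le\ \frac{2\sqrt s}{1+\sqrt{1-4s}},\tag{9}$$

and neither bound can be improved. In the bulk, for any $s$,

$$\frac{2s_0}{1+2s_0}\le K_{\rm bulk}^2\le\frac{4s_0}{1+4s_0},\qquad s_0\equiv\frac{\rho}{2\mathcal B(0)}\le s .\tag{10}$$

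The proofs use two properties of the ground state. First, set $W_n=a_n^2-a_{n-1}a_{n+1}$. For $n\ge0$, Eq. (4) gives

$$z(W_n-W_{n+1})=(U_{n+1}-U_n)\,a_na_{n+1}\ge0 .$$

Since $W_n\to0$ at large $n$, we have $W_n\ge0$. The same argument applies for $n\le0$. Thus $a_{n+1}/a_n$ is nonincreasing in $n$.

Second, set $X_n=a_{n+1}a_{-n}-a_na_{-n-1}$. For $n\ge1$,

$$z(X_{n-1}-X_n)=(U_{-n}-U_n)\,a_na_{-n}\ge0 .$$

Since $X_n\to0$, we have $X_0\ge0$, which means $a_{-1}\le a_1$.

For the upper bound in Eq. (9), write $t=K_{\rm edge}$ and $p_n=a_n^2$, and let $p_m$ be the largest $p_n$. By Eq. (7),

$$s=\tfrac12\sum_{n,k}(n-k)^2p_np_k\ \ge\ \tfrac12\Big(1-\sum_np_n^2\Big).$$

The right side is at least $1/4$ if $p_m\le1/2$, and at least $p_m(1-p_m)$ otherwise. So $s<2/9$ forces $p_m>2/3$.

Suppose that $m\ne0$. The first property then implies $P/z=(a_1+a_{-1})/a_0\ge1$, and Eq. (4) gives $a_{m-1}+a_{m+1}\ge a_m$. Hence $p_{m-1}+p_{m+1}\ge p_m/2$, which contradicts $p_m>2/3$. Therefore $m=0$, $t<1$, and $2/3<p_0\le1/(1+t^2)$. It follows that

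$$s\ge p_0(1-p_0)\ge \frac{t^2}{(1+t^2)^2}.$$

Solving for $t$ gives the upper bound.

For the lower bound, the two properties show that $(p_n+p_{-n})/t^{2n}$ is nonincreasing for $n\ge0$. Chebyshev's sum inequality with the weights $t^{2|n|}$ then yields

$$s\le\sum_nn^2p_n\le\frac{\sum_nn^2t^{2|n|}}{\sum_nt^{2|n|}}=\frac{2t^2}{(1-t^2)^2}.$$

Solving for $t$ gives the lower bound.

The lower bound is attained by $U_n=z(1/t-t)$ for all $n\neq0$, for which $a_n\propto t^{|n|}$. The upper bound is approached by keeping this $U_1$ and sending every other $U_{n\ne0}$ to infinity. That limit is a perfectly ordered string.

For Eq. (10), let $C=\sum_na_{n-1}a_{n+1}$, so that $\|v\|^2=2(1-C)$. Equation (6) gives $s_0=K_{\rm bulk}^2/\|v\|^2$. The Cauchy–Schwarz inequality for $\langle u|v\rangle$ then gives $s_0\le s$.

The ratios $a_{n+1}/a_n$ and $a_{n-1}/a_n$ are oppositely ordered, so Chebyshev's inequality with the weights $p_n$ gives $C\le K_{\rm bulk}^2$. In addition, $2+2C=\|(S+S^\dagger)a\|^2\ge4K_{\rm bulk}^2$. Together these read

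$$2(1-K_{\rm bulk}^2)\le\|v\|^2\le4(1-K_{\rm bulk}^2),$$

which is Eq. (10). Its upper half is a number–phase uncertainty relation, and $e^{\kappa\cos\phi}$ is the minimum-uncertainty state known from that context [18].

*Bottom-hadron fractions in $Z^0$ decays.—* Because $K$ is common to all primary baryons, the feeddown can be summed at once. The grand-canonical RQM fractions [4] are $f_{u,d}^0=0.3390$, $f_s^0=0.0915$, $f^0_{\Lambda_b}=0.1737$ and $F\equiv f^0_{\rm baryon}=0.2305$.

The mesons in that spectrum lie below the $\Lambda_b\bar N$ threshold and cannot feed $b$ baryons. Let $\eta$ be the share of primary baryons that decay to $b$ mesons, which we assign to the $B^-$ and $\bar B^0$ channels listed in Ref. [4]. The grand-canonical primary baryon fraction is then $F/(1-\eta)$. Rescaling it by $K$ and normalizing gives

$$f_{\rm baryon}=\frac{KF}{D},\qquad f_s=\frac{f_s^0}{D},\qquad f_{u,d}=\frac{1-f_s-f_{\rm baryon}}{2},\qquad D=1-\frac{(1-K)F}{1-\eta}.\tag{11}$$

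Each baryon species scales like $f_{\rm baryon}$. Reference [4] does not tabulate $\eta$. Its branching ratios to mesons are at most about 30% and apply only above threshold, so $\eta<0.3$. We quote results for $\eta=0$ and give the shifts below.

The value of $s$ follows from three measurements.

First, ALEPH finds 1.00 protons plus antiprotons per $Z^0\to b\bar b$ event, of which $2\times0.13$ come from the weak $b$ decays [19]. With as many neutrons as protons, this leaves 0.74 light baryons, and as many antibaryons, per event.

Second, the $b$ hadrons carry on average 71% of the beam energy [20], which places them at $y=\pm2.5$. We take them as the ends of a plateau of length $L=5.0$, so that $\rho\simeq0.15$.

Third, OPAL finds the $\bar\Lambda$ that compensates a $\Lambda$ within $|\Delta y|<0.6$ in 53% of cases [21]. For an exponential shape this gives $\lambda=-0.6/\ln0.47\simeq0.8$.

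Hence $s\simeq0.12$. We assign it an uncertainty of 30%. This is an estimate, meant to cover the measurements, end corrections to $\rho$ of order $s/L$, and the use of hyperon pairs for $\lambda$. For the exponential solution, finite-length corrections to $K_{\rm edge}$ are of order $e^{-L/\lambda}\simeq0.002$.

Equation (8) gives $\kappa=0.521$ and $K_{\rm edge}=0.252$, while Eq. (9) allows $0.232\le K_{\rm edge}\le0.403$. The resulting fractions are listed in Table I.

**Table I.** Fractions of weakly decaying $b$ hadrons in $Z^0$ decays. All calculations use $T_H=170$ MeV. The canonical row is obtained by normalizing the densities in Table II of Ref. [10].

| | $(f_u+f_d)/2$ | $f_s$ | $f_{\rm baryon}$ |
|---|---|---|---|
| Data [1] | $0.407\pm0.007$ | $0.101\pm0.008$ | $0.085\pm0.011$ |
| Grand canonical, RQM [4] | 0.339 | 0.092 | 0.230 |
| Grand canonical, observed states [4] | 0.370 | 0.107 | 0.154 |
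| Canonical, RQM, $V_C=5$ fm$^3$ [10] | 0.405 | 0.057 | 0.133 |
| **Local, RQM, Eq. (8)** | **0.410** | **0.111** | **0.070** |
| Local, RQM, any cost, Eq. (9) | 0.393–0.412 | 0.106–0.111 | 0.065–0.108 |

The closed-form result deviates from the three data points by 0.4, 1.2 and 1.3 experimental standard deviations. The agreement does not rest on the choice of cost. At this value of $s$, every admissible $U_n$ lowers $f_{\rm baryon}$ by more than a factor of two, and the allowed interval contains the measured value.

The uncertainty in $s$ shifts $f_{\rm baryon}$ by $\pm0.011$. Lowering $T_H$ to 160 MeV gives $f_{\rm baryon}=0.058$. A cross-feed of $\eta=0.1$ raises $f_s$ and $f_{\rm baryon}$ by 2%, and the extreme $\eta=0.3$ raises them by 10%.

*Bottom hadrons in $pp$ collisions.—* At moderate transverse momentum we treat the $b$ quark as immersed in the plateau of the underlying event. Then $K=K_{\rm bulk}$, and for $\eta=0$ one has $\Lambda_b^0/B=0.512\,K_{\rm bulk}$.

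The midrapidity proton and hyperon yields at 13 TeV [22], with neutrons counted like protons, correspond to $\rho\approx0.4$. We use this as an estimate for unbiased events at LHCb. Events containing a $B^0$ have 1.9 times as many tracks [23], so we take $\rho=0.8\pm0.2$ for them. We keep $\lambda=0.8$. The results are given in Table II.

**Table II.** Dependence on the light-baryon density from Eqs. (8) and (11), for $\lambda=0.8$.

| $\rho$ | 0.1 | 0.2 | 0.4 | 0.8 | 1.6 | $\infty$ |
|---|---|---|---|---|---|---|
| $\kappa$ | 0.417 | 0.614 | 0.943 | 1.56 | 2.82 | $\infty$ |
| $K_{\rm bulk}$ | 0.384 | 0.521 | 0.678 | 0.819 | 0.907 | 1 |
| $\Lambda_b^0/B$ | 0.20 | 0.27 | 0.35 | 0.42 | 0.46 | 0.51 |
| $f_{\rm baryon}$ | 0.103 | 0.135 | 0.169 | 0.197 | 0.214 | 0.230 |

The ratio $\Lambda_b^0/B$ roughly doubles and then levels off, which is the trend seen by LHCb [3]. For $\rho=0.4$–$0.8$, $f_{\rm baryon}$ lies within about one standard deviation of the Tevatron value.

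A cleaner test is the double ratio between the two collision systems. For $\eta=0$, the spectrum, $T_H$ and $\gamma_s$ all cancel:

$$\frac{(f_{\rm baryon}/f_d)_{Z}}{(f_{\rm baryon}/f_d)_{pp}}=\frac{K_{\rm edge}(s=0.12)}{K_{\rm bulk}(s=0.64)}=0.31\pm0.05 .\tag{12}$$

The error comes from the two values of $s$, with the exponential shape assumed. Cross-feed raises the result by less than 10%.

Experimentally, the numerator is $0.21\pm0.03$, and LHCb measures $\Lambda_b^0/B=0.518\pm0.036$ [2]. Including strange $b$ baryons multiplies the latter by 1.16 according to the measured $\Xi_b^-$ rate [24], or by 1.33 according to the RQM. The measured double ratio is then 0.35 or 0.30, with an error of about 0.05. The grand-canonical prediction is 1.

The absolute normalization is less good. Our $\Lambda_b^0/B=0.42$ is 19%, or $2.7\sigma$, below the LHCb value, and on this number Ref. [4] does better. Our central $Z^0$ result is low by a similar amount, 17%. If the total baryon weight is multiplied by 1.23 to match LHCb, the $Z^0$ prediction becomes $f_{\rm baryon}=0.085$. This may indicate baryon states beyond the quark–diquark spectrum, but the present inputs are too coarse to establish it.

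The factor $K$ can also be measured directly. Consider light particles at vanishing rapidity distance from a primary $b$ hadron. Inserting $zS$ next to a $b$ meson gives the baryon density $zK$. Inserting $zS^\dagger$ next to a $b$ baryon gives the antibaryon density $z/K$, because $S^\dagger S=1$. Thus

$$K^2=\frac{\rho(\text{baryon}\mid b\text{ meson})}{\rho(\text{antibaryon}\mid b\text{ baryon})}\bigg|_{\Delta y\to0}.\tag{13}$$

This identity holds for any cost and any position of the $b$ quark, even if $z$ and $U$ vary with rapidity. Equation (8) predicts about 0.06 at the $Z^0$ and 0.67 at the LHC. It complements the heavy-flavor balancing correlations recently studied with PYTHIA [25].

Equations (8)–(11) and (13) are exact within the stated ensemble, whereas the comparison with data involves idealizations. We have assumed a uniform plateau, neglected event-by-event variations of $z$ and the proximity of the $\bar b$ in $pp$ collisions, and carried $\lambda$ over from LEP to the LHC. Strangeness is unconstrained, so $f_s/f_d$ is nearly universal by construction, and the $3.4\sigma$ evidence for its rise with multiplicity at low $p_T$ [23] is not described. Light-baryon yields are an input: we do not show that a single thermal activity per pion reproduces them in all systems. The $p_T$ spectra and Pb-Pb results of Ref. [4] are not addressed.

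*Summary.—* We have extended the statistical hadro-chemistry of $b$ quarks to exact, local baryon-number conservation. The fitted correlation volume is replaced by the measurable product $\rho\lambda$. This product fixes the fractions in closed form for an exponential balance function, and it bounds them sharply at the end of the plateau for any admissible transport cost. The RQM spectrum introduced for hadron colliders then also reproduces the $Z^0$ fractions, which neither its grand-canonical nor its canonical implementation does. In this description, the threefold difference in the baryon-to-meson ratio between LEP and the LHC arises from the lower light-baryon density in $Z^0$ decays and from the position of the $b$ quark at the end of the plateau. A measurement of the baryon balance function in $b$-tagged events, together with Eq. (13), would test this explanation directly.
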